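\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tW}{\tilde W}
\newcommand{\mo}{\mathrm{mod}}

\begin{document}

\title[Sharp Cobordism Invariance of the Index]
{Sharp Cobordism Invariance of the Index on Non-Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality which bounds the difference of the indices of two
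Fredholm first order elliptic operators on complete manifolds by a Morse index
on a single band in a cobordism between them. Nothing is assumed at infinity of
the cobordism. It follows that the index is preserved by all cobordisms whose
squared operator has a decaying lower bound $w(r)\ge0$ at infinity if and only
if the equation $y''+wy=0$ is oscillatory. This also holds with coefficients in
a $C^*$-algebra. The theorem of Braverman and Shi is the case of a constant
lower bound produced by a Callias potential. As a first application we remove
all metric and uniformity hypotheses on the cobordism from their theorem. As a
second we obtain a converse: Dirac-type operators with the same local model on
connected manifolds of dimension at least two have equal indices exactly when
they are joined by a cobordism which is invertible at infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

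Every manifold $M$ bounds the half-cylinder $M\times(-\infty,0]$. A non-compact
cobordism can therefore preserve the index only if some condition keeps the
index from escaping to infinity. Braverman and Shi \cite{BS} found such a
condition for Callias-type operators $D+\Phi$, whose index theory goes back to
\cite{Callias}, \cite{Anghel93}, \cite{Bunke95}. They require the cobordism to
be complete, to be a product near its boundary, and to carry an operator
$\tilde D+\tilde\Phi$ with bounded symbol, for which
$\tilde\Phi^2+\tilde D\tilde\Phi+\tilde\Phi\tilde D$ is a bundle map that is
uniformly positive outside a compact set.

Braverman and Cecchini \cite{BC} proved a version of this theorem for Dirac
operators over von Neumann algebras. Dirac--Schr\"odinger operators over
$C^*$-algebras and their relation to cobordism are studied by van den Dungen
\cite{vdD} and, in Hilsum's framework \cite{Hilsum}, by Deeley, Goffeng and
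Mesland \cite{DGM}. When the boundary is compact, B\"ar and Ballmann
\cite[Theorem~1.22]{BB} need only coercivity at infinity. For the coarse index
there are the cobordism theorems \cite{Wulff}, \cite{HdK}, and a theory of
operators which are uniformly positive outside a given set, \cite{Roe},
\cite{Bunke18}. To our knowledge, the earlier results on the Fredholm index all
use a uniform bound at infinity of the cobordism, and none of them determines
how much control is needed.

In this paper we settle that question for radial lower bounds. Let $B$ be the
operator on a cobordism between Fredholm operators $P_1$ and $P_2$, none of
which need be of Callias type. Consider one band $\{a<f<b\}$ which separates a
large compact part of the cobordism from infinity, and a weight $w\ge0$ not
exceeding the spectral gap of $P_1^2$ and $P_2^2$ at infinity. We show that
\[
 \text{Morse index of }\big(B^2-w(f)\big)\ \ge\
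 |\ind P_1-\ind P_2|\cdot
 \text{Morse index of }\Big(-\frac{d^2}{dr^2}-w\Big),
\]
with Dirichlet conditions on the band and on $(a,b)$. Equality occurs for every
$w$. In particular, the indices agree as soon as $B^2\ge w$, with $w$ constant,
on one band of width greater than $\pi/\sqrt w$. The gap may also close at
infinity. A bound $B^2\ge w(r)$ with $w(r)\to0$ guarantees cobordism invariance
if and only if $y''+wy=0$ is oscillatory. Thus $B^2\ge\kappa/r^2$ suffices for
$\kappa>1/4$ and does not suffice for $\kappa=1/4$.

Our first application concerns Callias-type operators. Their index is preserved
by any cobordism on which the sum of the symbol and the potential is pointwise
invertible outside a compact set. Completeness, the product structure, the bound
on the symbol, the anti-commutation of the symbol with the potential and uniform
positivity can all be dropped.

Our second application is a converse. For Dirac-type operators with a given
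local model on connected manifolds, the index is the \emph{only} invariant of
cobordisms which are invertible at infinity. An example on $\CC P^2$ shows that
the cobordisms of \cite{BS} preserve further invariants. Hence our theorem
applies to strictly more pairs of operators, and not merely to more cobordisms.

The proof combines ideas from two sources. The use of the operator $B$ plus an
imaginary scalar potential, and its comparison with a model on a cylinder, come
from Higson \cite{Higson}, Braverman \cite{Br} and \cite{BS}. The choice of a
potential solving a Riccati equation comes from the work of Cecchini and Zeidler
\cite{Cecchini}, \cite{Zeidler}, \cite{CZ} on Gromov's band width inequality for
scalar curvature \cite{Gromov}. Hochs and Wang \cite{HW} recently extended that
inequality to bands with non-compact cross-section, using the coarse index. In
our setting the cross-section runs out along a cylindrical end, and the index of
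the perturbed operator has to be identified with the Fredholm index on the
boundary.

\section{The Main Results}\label{S:main}

\subsection{Conventions}
Fix a unital $C^*$-algebra $A$. All bundles are smooth bundles of finitely
generated projective Hilbert $A$-modules, and all operators are $A$-linear. For
$A=\CC$ these are Hermitian vector bundles, as in \cite{BS}, and the reader may
keep to this case. We write $(\cdot,\cdot)$ for the $A$-valued $L^2$-product and
\[
 \|u\|^2\ :=\ (u,u)\ \in\ A.
\]
Inequalities between such expressions refer to the order of $A$. Pointwise
operator norms of bundle maps are denoted by $|\cdot|$.

The symbol of a formally self-adjoint first order operator $B$ is normalized by
$\sigma_B(df)=i[B,f]$, so that it is self-adjoint. For a real function $U$ and
an open set $O$, the phrase \emph{$B^2\ge U$ on $O$} means that
$\|Bu\|^2\ge(u,Uu)$ for all smooth $u$ with compact support in $O$.

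\subsection{Admissible operators}
Let $M$ be a complete Riemannian manifold without boundary and let
$E=E^+\oplus E^-$ be a graded bundle over $M$, with grading operator $\Gamma$.

\begin{definition}\label{D:admissible}
An odd, formally self-adjoint, first order elliptic differential operator $P$ on
$E$ is \emph{admissible} if $|\sigma_P(\xi)|\le k|\xi|$ for some constant $k$,
and there are a compact set $K\subset M$ and a constant $c>0$ such that
\begin{equation}\label{E:gap}
 P^2\ \ge\ c\qquad\text{on }M\setminus K.
\end{equation}
\end{definition}

Such an operator is Fredholm, cf.\ Lemma~\ref{L:Fredholm}. We set
$\ind P:=\ind P^+\in K_0(A)$. For $A=\CC$ this is the integer
$\dim\ker P^+-\dim\ker P^-$.

The basic examples are the \emph{Callias-type operators} $P=D+\Phi$. Here $D$ is
odd, formally self-adjoint and elliptic with bounded symbol, $\Phi$ is an odd
self-adjoint bundle map, and
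\begin{equation}\label{E:V}
 V\ :=\ \Phi^2+D\Phi+\Phi D
\end{equation}
is a bundle map with $V\ge c$ outside $K$.\footnote{In \cite{BS} the last
condition is written with a norm, but it is used as an operator inequality. It
is stated in the present form in \cite{BC}.}

\subsection{Cobordisms}
Our notion of cobordism involves no condition at infinity.

\begin{definition}\label{D:cobordism}
A \emph{null-cobordism} of an admissible operator $P$ consists of a manifold $W$
with boundary $M$, a positive smooth density and a bundle $F$ on $W$, and a
formally self-adjoint first order elliptic differential operator $B$ on $F$. We
require a collar $M\times[-\epsilon,0]$, closed in $W$, over which the density
and the bundle are products and
\begin{equation}\label{E:product}
 B\ =\ \gamma\partial_t+P,\qquad \gamma:=i\Gamma .
\end{equation}
A \emph{cobordism} between $P_1$ and $P_2$ is a null-cobordism of the operator
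$P$ on $M_1\sqcup M_2$ given by $P_1$ and by $P_2$ with the opposite grading.
\end{definition}

In the last situation $\ind P=\ind P_1-\ind P_2$, so it is enough to state the
results for null-cobordisms. We put $\tW:=W\cup(M\times[0,\infty))$, extend $B$
to $\tW$ by \eqref{E:product}, and abbreviate $\sigma=\sigma_B$. A function $f$
on $W$ is extended to $\tW$ by $f(y,t)=f(y,0)$ for $t\ge0$.

\subsection{The band inequality}
Fix $K$ and $c$ as in \eqref{E:gap}.

\begin{definition}\label{D:band}
Let $f:W\to\RR$ be locally Lipschitz and let $a<b$. The open set
$\Omega=\{a<f<b\}\subset\tW$ is a \emph{band} if $W\cap\{f\le b\}$ is compact,
$f\le a$ on $K$, and $|\sigma(df)|\le1$ almost everywhere on $\Omega$.
\end{definition}

For a continuous function $w$ on $[a,b]$, let $\nu(w)$ be the number of negative
Dirichlet eigenvalues of $-d^2/dr^2-w$ on $(a,b)$. By Sturm's theorem, this is
the number of zeros in $(a,b)$ of a non-trivial solution of $y''+wy=0$ with
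$y(a)=0$. If $A=\CC$, let $N(\Omega,w)$ be the supremum of the dimensions of the
subspaces of $C_0^\infty(\Omega,F)$ on which the form
\begin{equation}\label{E:q}
 q(u)\ :=\ \|Bu\|^2-(u,w(f)u)
\end{equation}
is negative definite. Our main result is the following.

\begin{theorem}\label{T:band}
Let $\Omega=\{a<f<b\}$ be a band in a null-cobordism of an admissible operator
$P$, and let $w:[a,b]\to[0,c]$ be continuous.
\begin{enumerate}
\item If $A=\CC$, then
\begin{equation}\label{E:main}
 N(\Omega,w)\ \ge\ \nu(w)\cdot|\ind P|.
\end{equation}
For every continuous $w\ge0$ and every value of the index there is an example
with equality.
\item For arbitrary $A$, if $\nu(w)\ge1$ and $B^2\ge w(f)$ on $\Omega$, then
$\ind P=0$ in $K_0(A)$.
\end{enumerate}
\end{theorem}

For constant $w$, the condition $\nu(w)\ge1$ reads $(b-a)\sqrt w>\pi$.

\subsection{The optimal condition at infinity}
A \emph{height function} is a proper locally Lipschitz function
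$f:W\to[0,\infty)$ with $|\sigma(df)|\le1$ almost everywhere on $\tW$. If $W$ is
complete and connected and $B$ is of Dirac type, the distance from a point is an
example. Given $w:[0,\infty)\to[0,\infty)$, we call a cobordism \emph{$w$-tame}
if it has a height function $f$ such that $B^2\ge w(f)$ on $\{f>a\}\subset\tW$
for some $a$. We call it \emph{invertible at infinity} if it is $w$-tame for a
positive constant $w$.

\begin{theorem}\label{T:decay}
Let $w:[0,\infty)\to[0,\infty)$ be continuous and tend to zero at infinity. The
following are equivalent:
\begin{enumerate}
\item for every $A$, all $w$-tame cobordisms preserve the index;
\item the equation $y''+wy=0$ is oscillatory, that is, its solutions have
arbitrarily large zeros.
\end{enumerate}
If \textup{(ii)} fails, there is a counterexample with $A=\CC$ and with $B$ a
Dirac-type operator on a complete manifold.
\end{theorem}

Each of the weights
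\[
 \frac{\kappa}{r^2},\qquad \frac1{4r^2}+\frac{\kappa}{(r\log r)^2}\qquad(r\gg0)
\]
is oscillatory exactly when $\kappa>1/4$, cf.\ \cite[Chapter~XI]{Hartman}. A
positive constant eventually exceeds $1/r^2$, so we obtain

\begin{corollary}\label{C:gapped}
Cobordisms which are invertible at infinity preserve the index.
\end{corollary}

This already contains the main theorem of \cite{BS}. There, completeness and the
bound on the symbol provide a height function $f$. Moreover
$B^2=\tilde D^2+\tilde V$, where the bundle map $\tilde V$ is independent of $t$
on the cylinder and is uniformly positive on $\{f>a\}$ for large $a$.

\subsection{An outline of the proof of Theorem~\ref{T:band}}
We work with the operators $T_\varphi=B+i\varphi$ on $\tW$, where $\varphi$ is a
bounded real function. Section~\ref{S:T} collects their basic properties. In
Section~\ref{S:model} we show that $\ind T_\varphi=-\ind P$ if $\varphi$ is a
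positive constant on $W$ and changes sign far out on the cylinder.

In Section~\ref{S:proof} we take $\varphi=\psi(f)$, where $\psi$ is a truncated
solution of a Riccati equation. This function changes sign inside the band, and
the kernel and cokernel of $T_\varphi$ produce negative directions of $q$. It
remains to join the two potentials through Fredholm operators. Along the
cylinder this requires $|\sigma(d\varphi)|<c+\varphi^2$. That condition is not
convex in $\varphi$, but it is convex in $\arctan(\varphi/\sqrt c)$, and this
gives the homotopy.

\subsection{Cobordism of symbols}
Section~\ref{S:symbol} contains the first application. Let $W$ be any manifold
with boundary $M$, and choose a closed collar $M\times[-1,0]$. Every outward
vector field along $M$ equals $\partial_t$ for some such collar.

\begin{theorem}\label{T:symbol}
Let $D+\Phi$ be a Callias-type operator on $M$. Suppose that $E$ extends to an
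ungraded bundle $F$ over $W$, which carries a self-adjoint bundle map $\Psi$ and
a self-adjoint elliptic symbol $s(\xi)$, linear in $\xi\in T^*W$, such that
\begin{enumerate}
\item at the points of $M$ we have $\Psi=\Phi$ and
$s(\xi+\tau\,dt)=\sigma_D(\xi)-\tau\Gamma$ for $\xi\in T^*M$, $\tau\in\RR$;
\item $s(\xi)+\Psi(x)$ is invertible for all $x$ outside a compact subset of $W$
and all $\xi\in T_x^*W$.
\end{enumerate}
Then $\ind(D+\Phi)=0$.
\end{theorem}

The idea of formulating cobordism through symbols alone is taken from Carvalho
\cite{Carvalho}, who treats pseudodifferential operators that are
multiplications at infinity. For Dirac operators with potentials compatible with
the Clifford action, one can also argue through the Callias index theorem, as is
done in \cite{BC}.

\subsection{The converse}
The second application is proved in Section~\ref{S:converse}. An operator is of
\emph{Dirac type} if its symbol satisfies $\sigma(\xi)^2=|\xi|^2$. Two such
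operators $P_1,P_2$ have \emph{the same local model} if, for some points
$x_j\in M_j$, their symbols are intertwined by a linear isometry
$T^*_{x_1}M_1\to T^*_{x_2}M_2$ together with an even unitary map
$(E_1)_{x_1}\to(E_2)_{x_2}$.

\begin{theorem}\label{T:converse}
Let $A=\CC$. Let $P_1,P_2$ be admissible Dirac-type operators with the same
local model on connected manifolds of dimension $n\ge2$. Then
$\ind P_1=\ind P_2$ if and only if there is a cobordism between $P_1$ and $P_2$
which is invertible at infinity.
\end{theorem}

Some assumption on the local models is needed, because the rank of $F$ is
constant on each component of $W$.

\section{The Operators $T_\varphi$}\label{S:T}

We use two known facts about a formally self-adjoint first order differential
operator $B$ on a manifold without boundary.
\begin{itemize}
\item[(F1)] If there is a proper smooth function $\rho\ge0$ with
$\sigma_B(d\rho)$ bounded, then the closure of $B$ is self-adjoint and regular.
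See \cite{Chernoff} for $A=\CC$ and \cite[Theorem~1.14]{Ebert} in general.
\item[(F2)] If, in addition, $B$ is elliptic, then multiplication by a compactly
supported continuous function is a compact operator $\Dom B\to L^2$. This
follows from a local parametrix and the Rellich lemma, cf.\ \cite{MF}.
\end{itemize}
Domains carry the graph inner product, and \emph{Fredholm} means invertible
modulo compact operators as a map from the domain to $L^2$. Since $M$ is
complete and $\sigma_P$ is bounded, (F1) applies to $P$, with some function
$\rho_M$.

\subsection{Reduction to a self-adjoint operator}\label{SS:reduction}
Let $\Omega$ be a band and put
\[
 S\ :=\ \{f\le b\}\cup\big(M\times[-\epsilon/2,\infty)\big)\ \subset\ \tW.
\]
Choose a proper smooth function $\rho\ge0$ on $\tW$ which equals
$\rho_M(y)+t+\epsilon$ on $M\times[-3\epsilon/4,\infty)$. Since
$W\cap\{f\le b\}$ is compact, $\sigma(d\rho)$ is bounded on a neighborhood $O$
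of the closed set $S$. Choose smooth functions $m\ge\max\{1,|\sigma(d\rho)|\}$
and $\chi:\tW\to[0,1]$, with $\chi=1$ on $S$ and $\chi=0$ outside $O$. Set
$h=\chi+(1-\chi)/m$.

The operator $hBh$ is elliptic and satisfies (F1), because $h^2\sigma(d\rho)$ is
bounded. It agrees with $B$ on $\Omega$ and on $M\times(-\epsilon/2,\infty)$.
Hence replacing $B$ by $hBh$ affects neither the hypotheses nor the conclusions
of Theorem~\ref{T:band}. In the proof of that theorem we assume that this has
been done.

For a bounded real continuous function $\varphi$ on $\tW$ we now set
\[
 T_\varphi\ :=\ B+i\varphi:\ \Dom B\to L^2(\tW,F).
\]
As an unbounded operator it is regular, with adjoint $T_{-\varphi}$. The index
is constant along uniformly continuous paths of potentials for which $T_\varphi$
stays Fredholm. By (F2), neither the Fredholm property nor the index is affected
by changing $\varphi$ on a compact set.

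\subsection{Two identities}
Let $u\in C_0^\infty(\tW,F)$. If $\varphi$ is locally Lipschitz, then
\begin{equation}\label{E:square}
 \|T_{\pm\varphi}u\|^2\ =\ \|Bu\|^2+\big(u,(\varphi^2\pm\sigma(d\varphi))u\big).
\end{equation}
If finitely many real locally Lipschitz functions satisfy $\sum\chi_j^2=1$ near
the support of $u$, then $\sum\chi_jd\chi_j=0$ there, which gives the IMS
formula
\begin{equation}\label{E:IMS}
 \|Bu\|^2\ =\ \sum\|B(\chi_ju)\|^2-\sum\|\sigma(d\chi_j)u\|^2 .
\end{equation}
The sections $\chi_ju$ need not be smooth. Mollifying $\chi_j$ approximates them
in the graph norm by smooth sections with almost the same support, so our lower
bounds apply to them. Taking $\chi_1=\sin\mu$ and $\chi_2=\cos\mu$ for a locally
Lipschitz function $\mu$, we obtain
\begin{equation}\label{E:basic}
 \|T_{\pm\varphi}u\|^2\ \ge\ \|B(u\sin\mu)\|^2
 +\big(u,(\varphi^2-|\sigma(d\varphi)|-|\sigma(d\mu)|^2)u\big).
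\end{equation}

The next criterion is standard, cf.\ \cite{Bunke95}, \cite{Ebert}.

\begin{lemma}\label{L:Fredholm}
Let $T$ be $T_\varphi$ or $P^+$. Suppose that $\|Tu\|^2\ge(u,Uu)$ and
$\|T^*v\|^2\ge(v,Uv)$ for all compactly supported smooth sections, where the
function $U$ is bounded below and $U\ge\eta>0$ outside a compact set. Then $T$
is Fredholm. If $U\ge\eta$ everywhere, then $T$ is invertible.
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_0^\infty$ with $U+\chi^2\ge\eta$, taking $\chi=0$ in
the second case. The self-adjoint regular operators $T^*T+\chi^2$ and
$TT^*+\chi^2$ are bounded below by $\eta$, hence invertible. The closure of
$(T^*T+\chi^2)^{-1}T^*$ and the operator $T^*(TT^*+\chi^2)^{-1}$ map $L^2$
boundedly to $\Dom T$. They are a left and a right inverse of $T$, up to the
errors $(T^*T+\chi^2)^{-1}\chi^2$ and $\chi^2(TT^*+\chi^2)^{-1}$. These errors
are compact by (F2).
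\end{proof}

An admissible operator satisfies the hypothesis of the lemma. To see this, apply
\eqref{E:IMS} to $P$ with $\chi_1=0$ near $K$ and $\chi_1=1$ outside a compact
set.

\section{The Model Operator}\label{S:model}

Fix $\Lambda>0$ and a smooth function $g:\RR\to\RR$ with $g(t)=\Lambda$ for
$t\le0$ and $g(t)=-\Lambda$ for large $t$. On $M\times\RR$ consider
\[
 B^{\mo}\ :=\ \gamma\partial_t+P,\qquad T^{\mo}\ :=\ B^{\mo}+ig(t).
\]
The operator $B^{\mo}$ is self-adjoint and regular by (F1).

\begin{lemma}\label{L:model}
The operator $T^{\mo}$ is Fredholm and $\ind T^{\mo}=-\ind P$.
\end{lemma}

\begin{proof}
Let $Q=d/dt+g$ on $L^2(\RR)$. The function $\exp(-\int_0^tg)$ is not square
integrable, so $\ker Q=0$. The kernel of $Q^*$ is spanned by
$e(t)=\exp(\int_0^tg)$. Let $\Pi$ be the orthogonal projection onto $\CC e$.
Both $Q^*Q$ and $QQ^*$ have essential spectrum $[\Lambda^2,\infty)$. Hence, for
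some $\delta>0$,
\begin{equation}\label{E:Q}
 Q^*Q\ \ge\ \delta,\qquad QQ^*\ \ge\ \delta(1-\Pi).
\end{equation}
With respect to $E=E^+\oplus E^-$ we have
\[
 T^{\mo}\ =\ \begin{bmatrix} iQ&P^-\\ P^+&iQ^*\end{bmatrix}.
\]
Since $P^\pm$ commute with $Q$ and $Q^*$, for a compactly supported smooth
$u=(u_+,u_-)$ we get
\begin{equation}\label{E:modelsquare}
\begin{aligned}
 \|T^{\mo}u\|^2\ &=\ \|Qu_+\|^2+\|Q^*u_-\|^2+\|Pu\|^2,\\
 \|(T^{\mo})^*u\|^2\ &=\ \|Q^*u_+\|^2+\|Qu_-\|^2+\|Pu\|^2 .
\end{aligned}
\end{equation}
Let $\Pi_\pm$ be the projection onto $L^2(M,E^\pm)\otimes e$. From $\Pi Q=0$ and
$Q^*\Pi=0$ we obtain $T^{\mo}\Pi_-=\Pi_+T^{\mo}$, first on compactly supported
smooth sections and then on the whole domain. Thus $T^{\mo}$ is the direct sum
of
\[
 P^-\otimes1:\ L^2(M,E^-)\otimes e\ \to\ L^2(M,E^+)\otimes e
\]
and a regular operator from $\ker\Pi_-$ to $\ker\Pi_+$. By \eqref{E:Q} and
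\eqref{E:modelsquare}, the second summand and its adjoint are bounded below, so
this summand is invertible. The first summand has index $\ind P^-=-\ind P$.
\end{proof}

For $R\ge1$ let $g_R$ be the function on $\tW$ which equals $g(t-R)$ on the
cylinder and $\Lambda$ on $W$.

\begin{lemma}\label{L:far}
For all sufficiently large $R$ the operator $T_{g_R}$ is Fredholm, with index
$-\ind P$.
\end{lemma}

\begin{proof}
Put $G=(B+i\Lambda)^{-1}$ and $G'=(B^{\mo}+i\Lambda)^{-1}$. Both have norm at
most $1/\Lambda$. Regard $Z=M\times[R,\infty)$ as a subset of $\tW$ and of
$M\times\RR$, and let $G_Z,G'_Z$ be the compressions of $G,G'$ to $L^2(Z)$.

Choose a smooth function $j(t)$ with $j=0$ for $t\le R/4$, $j=1$ for $t\ge R$
and $|j'|\le2/R$. For $v\in L^2(Z)$ we have $jG'v\in\Dom B$ and
$(B+i\Lambda)jG'v=v+\gamma j'G'v$. Therefore $jG'v-Gv=G\gamma j'G'v$, and the
operator norm of $G'_Z-G_Z$ is at most $2/(R\Lambda^2)$.

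The function $g_R-\Lambda$ is supported in $Z$. Hence
$T_{g_R}G=1+i(g_R-\Lambda)G$ is triangular with respect to
$L^2(\tW\setminus Z)\oplus L^2(Z)$, with diagonal entries $1$ and
\[
 S_R\ :=\ 1+i(g_R-\Lambda)G_Z .
\]
The same argument on $M\times\RR$, together with Lemma~\ref{L:model}, shows that
$S'_R:=1+i(g_R-\Lambda)G'_Z$ is Fredholm with index $-\ind P$. Up to translation
in $t$, the operator $S'_R$ does not depend on $R$, and $S_R-S_R'\to0$ in norm.
So for large $R$ the operator $S_R$, and with it $T_{g_R}$, is Fredholm with the
same index.
\end{proof}

\section{Proof of Theorems \ref{T:band} and \ref{T:decay}}\label{S:proof}

\subsection{The choice of the potential}\label{SS:potential}
Until Subsection~\ref{SS:pf-band} we assume that $\nu(w)\ge1$.

\begin{lemma}\label{L:Riccati}
There are $\vartheta\in(0,1)$ and $a<\alpha<\beta<b$ with the following
property. For every $\Lambda>0$ there is a continuous, piecewise $C^1$ function
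$\psi:\RR\to[-\Lambda,\Lambda]$, equal to $-\Lambda$ on $(-\infty,\alpha]$ and
to $\Lambda$ on $[\beta,\infty)$, such that
\begin{equation}\label{E:Riccati}
 0\ \le\ \psi'\ \le\ \vartheta(\psi^2+w),\qquad \psi^2+w\ >\ 0
 \qquad\text{on }[a,b].
\end{equation}
\end{lemma}

\begin{proof}
A negative Dirichlet eigenvalue persists if we shrink the interval slightly and
replace $w$ by $\vartheta^2w$, with $\vartheta<1$ close to $1$. By Sturm's
theorem, the equation
\begin{equation}\label{E:ode}
 y''+\vartheta^2wy\ =\ 0
\end{equation}
then has a solution $y$ which is positive between two consecutive zeros lying in
$(a,b)$. Let $r_1$ be the first zero of $y'$ between them. The function $w$
cannot vanish on an interval $(r_1-\delta,r_1)$, for then $y'$ would vanish
there too. So there are points $r_0$ arbitrarily close to $r_1$ with $w(r_0)>0$.

Let $z$ solve \eqref{E:ode} with $z(r_0)=y(r_1)$ and $z'(r_0)=0$. If $r_0$ is
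close to $r_1$, then $z$ is $C^1$-close to $y$, so it has consecutive zeros
$\alpha<r_0<\beta$ in $(a,b)$. On $(\alpha,\beta)$ it is positive and concave,
and $z''(r_0)<0$. Hence $z'$ vanishes there only at $r_0$. The function
$\psi_\infty=-z'/(\vartheta z)$ satisfies
\[
 \psi_\infty'\ =\ \vartheta(\psi_\infty^2+w)\ >\ 0
\]
and increases from $-\infty$ to $+\infty$ on $(\alpha,\beta)$. Truncate it at
$\pm\Lambda$ and extend by constants.
\end{proof}

Next we fix two cut-off functions, which do not depend on $\Lambda$. Let
$\mu_1=\frac\pi2\zeta_1(f)$, where $\zeta_1\in C_0^\infty(a,b)$ takes values in
$[0,1]$ and equals $1$ on $[\alpha,\beta]$. Let $\mu_2=\frac\pi2\zeta_2(f)j(t)$,
where $\zeta_2,j:\RR\to[0,1]$ are smooth and
\[
 \zeta_2(r)=\begin{cases}0,&r\le(a+\alpha)/2,\\1,&r\ge\alpha,\end{cases}
 \qquad
 j(t)=\begin{cases}0,&t\le1/2,\\1,&t\ge1.\end{cases}
\]
Here, and in the next two propositions, the coordinate $t$ on
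$M\times[0,\infty)$ is extended by zero to $W$. By Definition~\ref{D:band} both
$\sigma(d\mu_1)$ and $\sigma(d\mu_2)$ are bounded. Fix $\Lambda$ so that
\begin{equation}\label{E:Lambda}
 \Lambda^2\ \ge\ 1+|\sigma(d\mu_l)|^2\qquad\text{almost everywhere, }l=1,2.
\end{equation}
Take $\psi$ from Lemma~\ref{L:Riccati} and set $\varphi:=\psi(f)$.

\begin{proposition}\label{P:lower}
There is $\eta>0$ such that
\begin{equation}\label{E:lower}
 \|T_{\pm\varphi}u\|^2\ \ge\ q(u\sin\mu_1)+\eta\|u\|^2
 \qquad\text{for all }u\in\Dom B.
\end{equation}
Moreover, $u\sin\mu_1$ lies in the closure of $C_0^\infty(\Omega,F)$ in the
graph norm.
\end{proposition}

\begin{proof}
Multiplication by $\sin\mu_1$ is continuous in the graph norm, so we may assume
that $u\in C_0^\infty(\tW,F)$. Then $u\sin\mu_1$ has compact support in
$\Omega$, which gives the last claim. By \eqref{E:basic}, the left hand side of
\eqref{E:lower} is at least $q(u\sin\mu_1)+(u,Uu)$, where
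\[
 U\ =\ w(f)\sin^2\mu_1+\varphi^2-|\sigma(d\varphi)|-|\sigma(d\mu_1)|^2 .
\]
On $\{\alpha<f<\beta\}$ we have $\mu_1=\pi/2$, and \eqref{E:Riccati} gives
\[
 U\ \ge\ (w+\psi^2-\psi')(f)\ \ge\ (1-\vartheta)\min_{[a,b]}(\psi^2+w)\ >\ 0.
\]
On the complement, $\varphi^2=\Lambda^2$ and $d\varphi=0$ almost everywhere, so
$U\ge1$ by \eqref{E:Lambda}.
\end{proof}

\begin{proposition}\label{P:index}
The operator $T_\varphi$ is Fredholm and $\ind T_\varphi=-\ind P$.
\end{proposition}

\begin{proof}
Put $\theta_0=\arctan(\varphi/\sqrt c)$ and $\Theta=\arctan(\Lambda/\sqrt c)$.
Since $w\le c$, inequality \eqref{E:Riccati} yields
\[
 |\sigma(d\theta_0)|\ \le\ \frac{\sqrt c\,\psi'(f)}{c+\psi(f)^2}\ \le\
 \vartheta\sqrt c .
\]
Let $\vartheta_1=(1+\vartheta)/2$. Choose $L>0$ and a smooth
$\chi:\RR\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[L,\infty)$ and
$\pi|\chi'|\le(\vartheta_1-\vartheta)\sqrt c$. Set
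\[
 g(t)\ :=\ \sqrt c\,\tan\big((1-2\chi(t))\Theta\big),
\]
and fix $R\ge1$ so large that Lemma~\ref{L:far} holds for this $g$. For
$s\in[0,1]$ define
\[
 \theta_s\ :=\ \big(1-s\chi(t-R)\big)\theta_0-s\chi(t-R)\,\Theta,
 \qquad \varphi_s\ :=\ \sqrt c\,\tan\theta_s .
\]
As $|\theta_s|\le\Theta<\pi/2$, this is a uniformly continuous path of bounded
functions, and $\varphi_0=\varphi$. Using $|\sigma(dt)|\le1$ and
$|\theta_0+\Theta|\le\pi$ we get $|\sigma(d\theta_s)|\le\vartheta_1\sqrt c$,
that is,
\begin{equation}\label{E:path}
 |\sigma(d\varphi_s)|\ \le\ \vartheta_1(c+\varphi_s^2).
\end{equation}

We claim that every $T_{\varphi_s}$ is Fredholm. The function $\sin\mu_2$ is
supported in $(M\setminus K)\times(0,\infty)$. On this set $B^2\ge c$, because
$\|Bv\|^2=\|\partial_tv\|^2+\|Pv\|^2$ there. So \eqref{E:basic} gives
$\|T_{\pm\varphi_s}u\|^2\ge(u,U_su)$ with the bounded function
\[
 U_s\ =\ c\sin^2\mu_2+\varphi_s^2-|\sigma(d\varphi_s)|-|\sigma(d\mu_2)|^2 .
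\]
We estimate it almost everywhere on three regions.
\begin{itemize}
\item On $\{f>\alpha,\ t>1\}$ we have $\mu_2=\pi/2$, so
$U_s\ge(1-\vartheta_1)c$ by \eqref{E:path}.
\item On $\{f\le\alpha\}$ we have $\varphi_s=-\Lambda$, so $U_s\ge1$ by
\eqref{E:Lambda}.
\item On $\{f\ge\beta,\ t\le1\}$ we have $\varphi_s=\Lambda$, so again
$U_s\ge1$.
\end{itemize}
The rest of $\tW$ lies in the compact set $\{f\le\beta,\ t\le1\}$. The claim
follows from Lemma~\ref{L:Fredholm}.

Thus $\ind T_\varphi=\ind T_{\varphi_1}$. Finally, $\varphi_1=g_R$ outside the
compact set $\{f\le\beta,\ t\le R+L\}$. Hence
$\ind T_{\varphi_1}=\ind T_{g_R}=-\ind P$.
\end{proof}

\subsection{Proof of Theorem \ref{T:band}}\label{SS:pf-band}
Under the hypotheses of (ii), the first term on the right of \eqref{E:lower} is
non-negative. So $T_\varphi$ is invertible by Lemma~\ref{L:Fredholm}, and
$\ind P=0$ by Proposition~\ref{P:index}.

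We turn to (i). There is nothing to prove if $\nu(w)=0$. If $\nu(w)\ge1$, then
by Proposition~\ref{P:index} one of the spaces $\ker T_{\pm\varphi}$ has
dimension at least $|\ind P|$. On this space $q(u\sin\mu_1)\le-\eta\|u\|^2$. So
$u\mapsto u\sin\mu_1$ is injective on it, and $q$ is negative definite on the
image. Approximating a basis of the image by elements of $C_0^\infty(\Omega,F)$
in the graph norm, we conclude that
\begin{equation}\label{E:one}
 \nu(w)\ge1\quad\Longrightarrow\quad N(\Omega,w)\ \ge\ |\ind P|.
\end{equation}

Now let $\nu(w)=k\ge1$. Choose $\vartheta<1$ with $\nu(\vartheta^2w)\ge k$. A
non-trivial solution of \eqref{E:ode} with $y(a)=0$ has zeros
$a=a_0<a_1<\dots<a_k<b$. On each interval $I_l=(a_{l-1},a_l)$,
\[
 \int_{I_l}\big((y')^2-wy^2\big)\ =\ (1-\vartheta^{-2})\int_{I_l}(y')^2\ <\ 0 .
\]
Hence \eqref{E:one} applies to each of the $k$ disjoint bands
$\{a_{l-1}<f<a_l\}$. Sections supported in different bands are $q$-orthogonal,
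and \eqref{E:main} follows.

It remains to give the examples. Let $M=\CC P^1$ and let $P$ be the
Dolbeault--Dirac operator twisted by $\OO(m-1)$, where $m\ge0$. Then
$\dim\ker P^+=m$ and $\ker P^-=0$. We take $K=M$, so that \eqref{E:gap} holds
with any $c$. Rescale the metric so that all positive eigenvalues of $P^2$
exceed $\max w$. Let
\begin{equation}\label{E:halfcylinder}
 W=M\times(-\infty,0],\qquad B=\gamma\partial_t+P,
\end{equation}
and $f=a-t$ on $W$. Since $B^2=-\partial_t^2+P^2$, separation of variables gives
$N(\Omega,w)=m\,\nu(w)$. Reversing the grading gives the negative values of the
index. \hfill$\square$

\subsection{Proof of Theorem \ref{T:decay}}
Suppose that the equation is oscillatory and that $P$ has a $w$-tame
null-cobordism. Take $a$ so large that $f\le a$ on $K$, that $w\le c$ on
$[a,\infty)$, and that $B^2\ge w(f)$ on $\{f>a\}$. A solution vanishing at $a$
has a further zero, so $\nu(w|_{[a,b]})\ge1$ for some $b$. By
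Theorem~\ref{T:band}(ii), $\ind P=0$.

If the equation is not oscillatory, some solution is positive on a half-line
$[a,\infty)$. By Sturm's separation theorem $\nu(w|_{[a,b]})=0$ for all $b>a$.
Take the null-cobordism \eqref{E:halfcylinder} with $m=1$ and the height
function $f=-t$. For $u$ supported in $\{f>a\}$ we get
\[
 \|Bu\|^2\ \ge\ \|\partial_tu\|^2\ \ge\ (u,w(f)u).
\]
Thus an operator of index $1$ has a $w$-tame null-cobordism. \hfill$\square$

\section{Cobordism of Symbols}\label{S:symbol}

To prove Theorem~\ref{T:symbol} we multiply the potential by a large number
$\lambda$. No single $\lambda$ need produce a gap at infinity of $W$. However,
Theorem~\ref{T:band} asks for a gap on one band only, and there compactness is
available.

\subsection{Scaling the potential}
Let $P_\lambda=D+\lambda\Phi$ for $\lambda\ge1$. With $V$ as in \eqref{E:V},
\begin{equation}\label{E:Plambda}
 P_\lambda^2\ =\ D^2+\lambda V+(\lambda^2-\lambda)\Phi^2\ \ge\ \lambda c
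 \qquad\text{on }M\setminus K.
\end{equation}
Since $\Phi$ may be unbounded, the domain of $P_\lambda$ may depend on
$\lambda$, and the next lemma needs an argument. For Dirac operators it is
deduced from the Callias index theorem in \cite{BC}.

\begin{lemma}\label{L:scaling}
$\ind P_\lambda=\ind(D+\Phi)$ for all $\lambda\ge1$.
\end{lemma}

\begin{proof}
Choose $L>0$ and a smooth function $h$ with $h=0$ for $t\le0$,
$h=\sqrt{\lambda-1}$ for $t\ge L$, and $(h')^2\le c/2$. Put $\ell=1+h^2$. The
operator $B=\gamma\partial_t+D+\ell(t)\Phi$ on $M\times[-1,L+1]$ is a cobordism
between $P_\lambda$ and $D+\Phi$, and
\[
 B^2\ =\ (\gamma\partial_t+D)^2+\ell V+\ell h^2\Phi^2+2hh'\gamma\Phi .
\]
The map $\gamma\Phi$ is self-adjoint with square $\Phi^2$. So
$(h\gamma\Phi+h')^2\ge0$ shows that the sum of the last two terms is at least
$-(h')^2$. Thus $B^2\ge c/2$ on $(M\setminus K)\times\RR$. A small positive
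multiple of $\rho_M$ is a height function, and Corollary~\ref{C:gapped} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:symbol}}
Over the collar, identify $F$ unitarily with the lift of $E$, and $T^*W$ with
$T^*M\oplus\RR\,dt$. Let $p:[-1,0]\to[-1,0]$ be smooth, with $p(t)=t$ near $-1$
and $p=0$ on $[-1/2,0]$. Replace the values of $s$ and $\Psi$ at $(y,t)$ by
their values at $(y,p(t))$. As the collar is closed, hypothesis (ii) still holds
outside some compact set $C$.

The symbol of $\gamma\partial_t+D$ is $\sigma_D(\xi)-\tau\Gamma$. Hence a
partition of unity gives a density on $W$ and a formally self-adjoint operator
$\tilde D$ with symbol $s$, such that on $M\times[-1/4,0]$ the density is the
product one and $\tilde D=\gamma\partial_t+D$. Then
$B_\lambda=\tilde D+\lambda\Psi$ is a null-cobordism of $P_\lambda$.

Choose a proper smooth function $f\ge0$ on $W$, independent of $t$ on
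$M\times[-1/4,0]$, and numbers $a<b$ with $f<a$ on $C\cup K$. After multiplying
$f$, $a$ and $b$ by a small positive constant, $\Omega=\{a<f<b\}$ is a band for
all the $B_\lambda$. We claim that there is $\delta>0$ such that, for all large
$\lambda$,
\begin{equation}\label{E:parameter}
 B_\lambda^2\ \ge\ \delta\lambda^2\qquad\text{on }\Omega .
\end{equation}

This is the usual estimate for operators elliptic with a parameter, \cite{AV}.
Let $x\in W$ with $a\le f(x)\le b$, and choose coordinates and a unitary
trivialization near $x$. By ellipticity, hypothesis (ii) and homogeneity, there
is $\delta_x>0$ with
\[
 \big(s_x(\xi)+\lambda\Psi(x)\big)^2\ \ge\ \delta_x(|\xi|^2+\lambda^2)
 \qquad\text{for all }\xi\text{ and all }\lambda\ge0.
\]
Let $B^x_\lambda$ be the constant coefficient operator with full symbol
$s_x(\xi)+\lambda\Psi(x)$, and put
$e_\lambda(u)=\sum\|\partial_ju\|^2+\lambda^2\|u\|^2$. We may compute with the
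Lebesgue measure, which is comparable to the given density. Plancherel's formula
gives $\|B^x_\lambda u\|^2\ge\delta_xe_\lambda(u)$. If $u$ is supported in a
small neighborhood $O_x$ of $x$, chosen independently of $\lambda$, then
\[
 \|(B_\lambda-B_\lambda^x)u\|^2\ \le\ \tfrac14\delta_xe_\lambda(u)+C_x\|u\|^2.
\]
Therefore $\|B_\lambda u\|^2\ge(\frac14\delta_x\lambda^2-C_x)\|u\|^2$. If
$x\in M$, we can take $O_x$ of the form $O'\times(-1/4,\infty)$, since the
coefficients do not depend on $t$ there. Finitely many of the $O_x$ cover
$\{a\le f\le b\}\subset\tW$. Apply \eqref{E:IMS} with subordinate functions
$\chi_j$ that are independent of $t$ for $t\ge0$. The error term is bounded
uniformly in $\lambda$, which proves \eqref{E:parameter}.

Now fix a constant $w>\pi^2/(b-a)^2$ and take $\lambda$ so large that, in
addition, $\lambda c\ge w$ and $\delta\lambda^2\ge w$. By \eqref{E:Plambda},
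\eqref{E:parameter} and Theorem~\ref{T:band}(ii), $\ind P_\lambda=0$.
Lemma~\ref{L:scaling} completes the proof. \hfill$\square$

\medskip
The following observation shows that Theorem~\ref{T:symbol} also contains the
theorem of \cite{BS}.

\begin{lemma}\label{L:BS}
Let $A=\CC$. If $(W,F,\tilde D+\tilde\Phi)$ is a null-cobordism in the sense of
\cite{BS}, then $s=\sigma_{\tilde D}$ and $\Psi=\tilde\Phi$ satisfy the
hypotheses of Theorem~\ref{T:symbol}.
\end{lemma}

\begin{proof}
Only (ii) needs a proof. The map $\Psi$ anti-commutes with $s(\xi)$, so
$(s(\xi)+\Psi)^2\ge\Psi^2$. It is thus enough to show that $\Psi(x)$ is
invertible at each point $x$ where $\tilde V=\Psi^2+\tilde D\Psi+\Psi\tilde D$
is positive definite.

Write locally $\tilde D=-i\sum s_j\partial_j+Z$, with $Z$ of order zero. The
orthogonal projection $\Pi$ onto $\ker\Psi(x)$ commutes with each $s_j(x)$, and
at $x$ we have $\Pi\tilde V\Pi=-i\sum\Pi s_j(\partial_j\Psi)\Pi$.
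Differentiating $s_j\Psi+\Psi s_j=0$ shows that $\Pi s_j\Pi$ and
$\Pi(\partial_j\Psi)\Pi$ anti-commute at $x$. Hence $\Pi\tilde V\Pi$ has trace
zero, which forces $\Pi=0$.
\end{proof}

\section{The Index as a Complete Invariant}\label{S:converse}

In this section $A=\CC$. To prove Theorem~\ref{T:converse} we join the two
manifolds by a handle, make the resulting operator invertible, and attach a
half-cylinder. The second step uses a familiar perturbation argument, cf.\
\cite{Anghel96}.

\begin{lemma}\label{L:invertible}
Let $P$ be an admissible Dirac-type operator of index zero on a connected
manifold. Then $P+\Psi$ is invertible for some compactly supported, smooth, odd,
self-adjoint bundle map $\Psi$.
\end{lemma}

\begin{proof}
Such perturbations preserve the hypotheses, so we may assume that none of them
decreases $\dim\ker P^+$. Suppose that this dimension is positive. Since the
index is zero, there are non-zero $u\in\ker P^+$ and $v\in\ker P^-$. The
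operator $P^2$ has scalar leading symbol $|\xi|^2$. By the unique continuation
theorem \cite{Aronszajn}, neither $u$ nor $v$ vanishes on a non-empty open set.

Choose a non-zero function $\chi\ge0$ in $C_0^\infty(M)$. Put
$\Psi^+=\chi\,\langle u,\cdot\rangle\,v$ and $\Psi^-=(\Psi^+)^*$. Then
$(v,\Psi^+u)=\int\chi|u|^2|v|^2>0$. Let $\Pi$ be the orthogonal projection onto
$\ker P^-$. The operator $P^+:(\ker P^+)^\perp\to(\ker P^-)^\perp$ is
invertible. Taking the Schur complement, we see that for small $\varepsilon$ the
space $\ker(P^++\varepsilon\Psi^+)$ is isomorphic to the kernel of a linear map
\[
 \varepsilon\,\Pi\Psi^++O(\varepsilon^2):\ \ker P^+\ \to\ \ker P^- .
\]
This map is non-zero for small $\varepsilon\ne0$. So the dimension of the kernel
drops, a contradiction.
\end{proof}

\subsection{Attaching a handle}\label{SS:handle}
Let $P_1,P_2$ be as in Theorem~\ref{T:converse}, with grading operators
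$\Gamma_1,\Gamma_2$. Let $P$ be the operator on $M=M_1\sqcup M_2$ from
Definition~\ref{D:cobordism}, so that $\Gamma=\Gamma_1$ on $M_1$ and
$\Gamma=-\Gamma_2$ on $M_2$. The formula
$s(\xi+\tau\,dt)=\sigma_P(\xi)-\tau\Gamma$ makes the lift of $E$ a Clifford
module over $M\times[-1,0]$.

Form $Y$ by attaching a handle $[0,1]\times D^n$ to $M\times\{-1\}$ along small
discs centered at $x_1$ and $x_2$, and rounding the corners. We match the discs
by the isometry in the definition of a local model. Then
$\partial Y=M\sqcup M'$, where $M'$ is a connected sum of $M_1$ and $M_2$. It is
connected because $n\ge2$.

Let $r\in[0,1]$ be the coordinate along the core of the handle. At $x_1$ we have
$dr=-dt$, so $s(dr)=\Gamma_1$. At $x_2$ we have $dr=dt$, so $s(dr)=\Gamma_2$.
The given even unitary map therefore identifies the Clifford modules at the two
ends of the core, and the module extends along the core. Since $Y$ deformation
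retracts onto the union of $M\times[-1,0]$ and the core, the module extends over
$Y$. By the homotopy invariance of bundles, we may take the metric and the
module smooth, of product form near $\partial Y$, and unchanged outside a
compact set.

Near $M'$ let $t\ge-1$ be the normal coordinate, increasing into $Y$. Grade the
module over $M'$ by $\Gamma'=-s(dt)$. Choose an odd formally self-adjoint
operator $P'$ on $M'$ with symbol $s|_{T^*M'}$, which equals $P$ outside a
compact set. It is admissible and of Dirac type. Choose a formally self-adjoint
operator $B$ on $Y$ with symbol $s$, which equals $\gamma\partial_t+P$ near $M$
and outside a compact set, and equals $i\Gamma'\partial_t+P'$ near $M'$. This is
a cobordism between $P$ and $P'$. It is a product outside a compact set, hence
invertible at infinity by \eqref{E:gap}. Corollary~\ref{C:gapped} gives
\begin{equation}\label{E:Pprime}
 \ind P'\ =\ \ind P_1-\ind P_2 .
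\end{equation}

\subsection{Proof of Theorem \ref{T:converse}}
One implication is Corollary~\ref{C:gapped}. For the other, suppose that
$\ind P_1=\ind P_2$. By \eqref{E:Pprime} and Lemma~\ref{L:invertible}, there is
a compactly supported $\Psi$ on $M'$ with $P'+\Psi$ invertible. Let
$W=Y\cup(M'\times(-\infty,-1])$, and extend $B$ over the new end as
\[
 i\Gamma'\partial_t+P'+\chi(t)\Psi,
\]
where $\chi$ is smooth, vanishes near $-1$ and equals $1$ for $t\le-2$. This is
a cobordism between $P_1$ and $P_2$. We check that it is invertible at infinity.

For a sufficiently large compact set $K'\supset K$, the manifold $\tW$ contains
$(M\setminus K')\times\RR$, and $B=\gamma\partial_t+P$ there. Let $\rho\ge0$ be
a proper function on $M$ with $|d\rho|\le1$ which vanishes near $K'$. Extend it
to $(M\setminus K')\times\RR$ independently of $t$, and by zero to the rest of
$\tW$. Let $\tau=\max\{0,-2-t\}$ on the new end and $\tau=0$ elsewhere. Then
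$f=\max\{\rho,\tau\}$ is a height function. There is $c'>0$ such that
$B^2\ge c'$ on each of the sets $\{\rho>0\}$ and $\{\tau>0\}$.

Fix a smooth $\zeta:\RR\to[0,\pi/2]$ which vanishes on $(-\infty,1/3]$ and
equals $\pi/2$ on $[2/3,\infty)$. For $a>0$ put $\mu=\zeta(\rho/a)$. If $u$ is
supported in $\{f>a\}$, then $u\sin\mu$ is supported in $\{\rho>0\}$ and
$u\cos\mu$ is supported in $\{\tau>0\}$. By \eqref{E:IMS},
\[
 B^2\ \ge\ c'-a^{-2}\max|\zeta'|^2\qquad\text{on }\{f>a\}.
\]
The right hand side is positive for large $a$. \hfill$\square$

\subsection{Comparison with Callias cobordism}
We finish by showing that a vanishing index does not suffice for a
null-cobordism in the sense of \cite{BS}.

\begin{proposition}\label{P:CP2}
Let $P$ be the Dolbeault--Dirac operator on $\CC P^2$ twisted by $\OO(-1)$. Then
$P$ has a null-cobordism which is invertible at infinity. It has no
null-cobordism in the sense of \cite{BS}, however it is written as $D+\Phi$.
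\end{proposition}

\begin{proof}
All cohomology groups of $\OO(-1)$ vanish, so $P$ is invertible. Hence the
half-cylinder \eqref{E:halfcylinder} over $M=\CC P^2$ is invertible at infinity.

Suppose that $W$ is a null-cobordism in the sense of \cite{BS}. By
Lemma~\ref{L:BS} it satisfies the hypotheses of Theorem~\ref{T:symbol}. These
hypotheses survive tensoring $s$ and $\Psi$ with the identity of $TW\otimes\CC$.
The restriction of this bundle to $\CC P^2$ is $T\oplus T^*\oplus\CC$, where $T$
is the holomorphic tangent bundle. So the operator $P$ twisted by
$T\oplus T^*\oplus\CC$ has index zero.

On the other hand, this index is a sum of holomorphic Euler characteristics. The
Euler sequence and its dual give
\[
 \chi(T(-1))=3\chi(\OO)-\chi(\OO(-1))=3,\qquad
 \chi(T^*(-1))=3\chi(\OO(-2))-\chi(\OO(-1))=0 .
\]
The index is therefore $3+0+0=3$, a contradiction.
\end{proof}

\end{document}
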